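\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theor*}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{Problem}[theor]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Net}{\mathcal N}
\newcommand{\Event}{\mathcal E}
\newcommand{\row}{{\bf R}}
\newcommand{\col}{{\bf C}}
\newcommand{\ii}{{\bf i}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\newcommand{\eps}{\varepsilon}

\title{Singularity of sparse Bernoulli matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times n$ matrix $M_n$ of independent Bernoulli($p$) variables, where
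$C\ln n/n\leq p\leq C^{-1}$ and $C$ is a large absolute constant. Litvak and Tikhomirov proved that
$$
\Prob\{\mbox{$M_n$ is singular}\}=(2+o_n(1))\,n\,(1-p)^n,
$$
together with a small ball estimate for the smallest singular value having the same additive term.
We give a short proof of both statements in the same range of $p$. It uses only elementary
probability, Fourier inversion and Helly's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of singularity of discrete random matrices begins with Koml\'os \cite{Komlos}, who showed
that a large square matrix of fair coin flips is invertible with probability tending to one. For
$\pm1$ entries, the first exponential bound is due to Kahn--Koml\'os--Szemer\'edi \cite{KKS}. After
improvements by Tao--Vu \cite{TV} and Bourgain--Vu--Wood \cite{BVW}, Tikhomirov \cite{T} found the
correct rate $(1/2+o_n(1))^n$, and Hu--Song--Wu \cite{HSW} have recently obtained the asymptotic
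formula $(2+o_n(1))n^22^{-n}$. A general method for bounding the smallest singular value $s_{\min}$
was developed by Rudelson--Vershynin \cite{RV} and adapted to sparse matrices by Basak--Rudelson
\cite{BR1,BR2}.

A sparse $0/1$ matrix may be singular for a trivial reason, namely a zero row or column. Litvak and
Tikhomirov showed that all other reasons are negligible in comparison. Let $n\geq2$, and let $M_n$ be
an $n\times n$ random matrix for which
\begin{equation}\tag{{\bf A}}\label{A}
\mbox{the entries are i.i.d.\ Bernoulli($p$), and}\quad C\ln n/n\leq p\leq C^{-1}.
\end{equation}

\begin{theor*}[{Litvak--Tikhomirov \cite[Theorem 1.2]{LT}}]
If \eqref{A} holds with a sufficiently large absolute constant $C$, then $M_n$ is singular with
probability $(2+o_n(1))n(1-p)^n$, and for all $t>0$,
$$
\Prob\big\{s_{\min}(M_n)\leq t\exp(-3\ln^2(2n))\big\}\leq t+(2+o_n(1))\,n\,(1-p)^n.
$$
\end{theor*}

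The published proof takes almost a hundred pages. Huang \cite{Huang} extended the theorem down to
$p=\ln n/n$ and to higher corank, with a polynomial scale for the singular values. His proof keeps
the framework of \cite{LT} and adds a finer analysis of vectors with a few large coordinates.
Jain--Sah--Sawhney \cite{JSS} treated every fixed $p<1/2$, building on the method of \cite{T}. A short
argument of Ferber--Kwan--Sauermann \cite{FKS} shows that sparse Bernoulli matrices are invertible
with probability $1-o_n(1)$, but does not give the asymptotics. We know of no earlier short proof of
the theorem above. Our aim is to give one, in the following form.

\begin{theor}\label{th: main}
There is an absolute constant $C\geq1$ such that, under assumption \eqref{A},
$$
\big|\Prob\{\mbox{$M_n$ is singular}\}-2n(1-p)^n\big|\leq e^{-4pn/3},
$$
and for all $t\geq0$,
$$
\Prob\big\{s_{\min}(M_n)\leq t\,(pn)^{-3\ln n}\big\}\leq t+2n(1-p)^n+e^{-4pn/3}.
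$$
\end{theor}

This contains the Litvak--Tikhomirov theorem. Indeed, $(pn)^{-3\ln n}\geq\exp(-3\ln^2(2n))$, and for
small $p$ we have $(1-p)^n\geq e^{-1.1pn}$, so that $e^{-4pn/3}\leq n(1-p)^n/n$. We do not recover
Huang's extensions, or the supplementary polynomial bound of \cite{LT} for constant $p$.

The proof is self-contained apart from the Chernoff bounds and Helly's theorem, both of which are
stated below. Section~\ref{s: overview} reduces it to two theorems and explains where the ideas come
from. Section~\ref{s: prelim} collects a few elementary estimates. The two theorems are proved in
Sections~\ref{s: unstructured} and~\ref{s: steep}, which are independent of each other, and are
combined in Section~\ref{s: main}. Section~\ref{s: open} raises two questions about the method.

\section{Overview of the proof}\label{s: overview}

From now on we assume \eqref{A} and write $M=M_n$ and $d=pn$. By $X$ we denote a random vector in
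$\R^n$ with i.i.d.\ Bernoulli($p$) coordinates. The constant $C$ is chosen last. Since \eqref{A} gives
$d\geq C\ln2$ and $n\geq Cd$, {\it we assume without further mention that $n$, $d$, $d/\ln n$ and
$1/p$ exceed any required absolute constant.}

Let $x_1^*\geq\dots\geq x_n^*$ be the absolute values of the coordinates of $x\in\R^n$, arranged in
non-increasing order. Let $m=2^J$ be the largest power of two not exceeding $n/1000$, and put
$$
\lambda:=48d,\qquad \Gamma:=6\sqrt n\,\lambda^J .
$$
Borrowing a term from \cite{LT}, we call a non-zero vector $x$ {\it gradual} if
\begin{equation}\label{eq: gradual}
x_k^*\leq\lambda\,x_{2k}^*\qquad\mbox{for }k=1,2,4,\dots,m/2.
\end{equation}
Such a vector satisfies $\|x\|\leq\Gamma x_m^*$. The set of gradual vectors with $x_m^*=1$ is denoted
by $\V$.

The general plan is that of \cite{RV,LT}. We show that approximate null vectors are gradual, and that
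a column is unlikely to be nearly orthogonal to a gradual normal of the other columns. The
simplification lies in the proofs of these two facts.

\subsection{Anti-concentration for normal vectors}

As $X$ vanishes with probability $(1-p)^n$, a useful small ball estimate for $\langle X,v\rangle$ has
to exclude realizations with very small support. In \cite{LT} this is done by conditioning on the size
of the support. We just discard the unusual realizations. Fix a partition of $[n]$ into blocks
$B_1,B_2,B_3$ with sizes between $0.33n$ and $0.34n$. For $z\in\{0,1\}^n$, let $z^{(\ell)}$ agree with
$z$ on $B_\ell$ and vanish elsewhere. A $0/1$ vector is {\it admissible} if its number of ones lies
in $[d/6,d]$, and $z$ is {\it typical} if $z^{(1)},z^{(2)},z^{(3)}$ are all admissible. Define
$$
\rho(v,s):=\Prob\big\{X\mbox{ is typical and }|\langle X,v\rangle|\leq s\sqrt d\,\big\},
\qquad L:=2000.
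$$

\begin{theor}\label{th: normal}
Let $A$ be an $(n-1)\times n$ matrix with i.i.d.\ Bernoulli($p$) entries. With probability at least
$1-2e^{-2d}$, every $v\in\V\cap\ker A$ satisfies
$$
\rho(v,s)\leq2L\max(s,e^{-2d})\qquad\mbox{for all }s\geq0.
$$
\end{theor}

Following Tikhomirov \cite{T}, we sort vectors by the largest scale $s$ at which $\rho(v,s)>Ls$, and
count the vectors of a given scale by making the coefficients random. A union bound succeeds once we
know that these vectors occupy a very small volume.

A natural way to bound this volume is to compute a high moment of $\rho(y,s)$ for a random $y$. By
Odlyzko's argument \cite{O}, moments of order $cn$ are easy to estimate. However, they give a volume
of about $L^{-cn}$, whereas the union bound loses $L^n$. The three blocks remove this obstacle. Unless
$\theta v$ is close to $\Z^n$, one block contributes a factor of about $e^{-2\sqrt d}$ to the Fourier
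transform at $\theta$, while the integral of the other two is bounded by a collision probability. So
either $\theta v$ is often close to $\Z^n$, or a collision probability is too large by a factor of
about $e^{\sqrt d}$. The first event has small volume by a one-line computation. For the second, the
crude moment bound is now more than sufficient. This dichotomy replaces the u-degree, the randomized
rounding and the lattice estimates of \cite{LT}.

Its ingredients have precedents. Closeness of $\theta v$ to $\Z^n$ underlies the work of Hal\'asz
\cite{Halasz} and the least common denominator of \cite{RV}. Comparison with a sparser random vector on
the Fourier side appears in \cite{KKS}. Moments over random coefficients, evaluated by exchanging the
order of averaging, are used by Campos--Jenssen--Michelen--Sahasrabudhe \cite{CJMS} and, with growing
order, by Hu--Song--Wu \cite{HSW} and Gong \cite{Gong}.

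\subsection{Vectors which are not gradual}

The second theorem accounts for the main term of the singularity probability.

\begin{theor}\label{th: steep}
With probability at least $1-n(1-p)^n-e^{-1.4d}$, every unit vector $x$ with $\|Mx\|\leq1/\Gamma$ is
gradual.
\end{theor}

The volume estimate described above saves a factor $d^{-cn}$, and this lets us allow a ratio as large
as $48d$ in \eqref{eq: gradual}. With such a ratio, the coordinates of $x$ beyond the largest $2k$ are
controlled by the row sums of $M$ alone. For the largest $2k$ coordinates we need no net. If there is a
sparse approximate null vector with a given support and sign pattern, then by Helly's theorem the
shortest one is determined by $2k+1$ rows, and the other rows are independent of it. This is a
quantitative version of Koml\'os's treatment of sparse null vectors (see \cite{KKS}). The same use of
Helly's theorem is standard for random convex programs, see for example \cite{CC}. It handles all $k$
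and $p$ at once, and takes the place of the classification into steep, almost constant and
$\mathcal R$-vectors in \cite{LT}.

\section{Preliminaries}\label{s: prelim}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$
have their usual meaning. The distance from $a\in\R$ to $\Z$ is $\tn{a}$. For a set, $|\cdot|$ is its
cardinality or its Lebesgue measure, according to the context. Rows and columns of a matrix are denoted
by $\row_i$ and $\col_i$. An {\it $s$-cell} is a cube $s(z+[0,1)^n)$ with $z\in\Z^n$.

\subsection{Lower bound on the singularity probability}

Each of the $2n$ rows and columns of $M$ vanishes with probability $(1-p)^n$, and any two of them
vanish together with probability at most $(1-p)^{2n-1}\leq2e^{-2d}$. By Bonferroni's inequality,
\begin{equation}\label{eq: lower}
\Prob\{\mbox{$M$ has a zero row or column}\}\geq2n(1-p)^n-4n^2e^{-2d}\geq2n(1-p)^n-e^{-4d/3}.
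\end{equation}

\subsection{Gradual vectors}

\begin{lemma}\label{l: cubes}
The set $\V$ meets at most $16^n\lambda^{2m}$ of the $1$-cells.
\end{lemma}

\begin{proof}
For $v\in\V$, let $j_i$ be the least integer $j\geq0$ with $|v_i|\leq\lambda^j$. By
\eqref{eq: gradual}, for every $j\geq0$ fewer than $m2^{-j}$ coordinates of $v$ exceed $\lambda^j$ in
absolute value. Hence $\sum_ij_i\leq2m$. There are $\binom{n+2m}{n}\leq4^n$ such sequences $(j_i)$, and
each box $\prod_i[-\lambda^{j_i},\lambda^{j_i}]$ meets at most
$\prod_i4\lambda^{j_i}\leq4^n\lambda^{2m}$ of the $1$-cells.
\end{proof}

\subsection{Auxiliary results for Bernoulli vectors and matrices}

The Chernoff bounds state that a binomial variable $Z$ with mean $\mu>0$ satisfies
$$
\Prob\{Z\geq a\}\leq(e\mu/a)^a\quad\mbox{and}\quad\Prob\{Z\leq\mu-a\}\leq e^{-a^2/(2\mu)},\qquad a>0.
$$
They give $\Prob\{X\mbox{ is not typical}\}\leq6e^{-d/25}\leq e^{-d/30}$. Consequently, among at most
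$n$ independent copies of $X$,
\begin{equation}\label{eq: typical}
\Prob\{\mbox{at least $100$ are not typical}\}\leq(ne^{-d/30})^{100}\leq e^{-2d}.
\end{equation}

The next lemma is a variant of Odlyzko's bound \cite{O}. It is the place where the smallness of $p$ is
essential. Put $q:=\lfloor e^{-30}n\rfloor$.

\begin{lemma}\label{l: odlyzko}
For $\ell\leq3$ and every affine subspace $W\subset\R^n$ of dimension at most $q$,
$$
\Prob\{X^{(\ell)}\mbox{ is admissible and belongs to }W\}\leq e^{-2d}.
$$
\end{lemma}

\begin{proof}
Choose $I\subset[n]$ with $|I|\leq q$ such that the coordinates in $I$ determine a point of $W$. The
probability that $X^{(\ell)}$ has at least $d/12$ ones in $I$ is at most $(12eq/n)^{d/12}$. Now
condition on the coordinates in $I$, and suppose that fewer than $d/12$ of them are ones. At most one
point of $W$ is consistent with them. If this point is admissible, it has at least $d/12$ ones outside
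$I$, so $X^{(\ell)}$ equals it with conditional probability at most $p^{d/12}$. Both $12eq/n$ and $p$
are at most $e^{-26}$, and the bound follows.
\end{proof}

In place of a bound on the spectral norm we use the following standard estimate.

\begin{lemma}\label{l: norm}
Let $A$ be as in Theorem~\ref{th: normal}. With probability at least $1-e^{-n}$,
$$
\|(A-\E A)z\|_1\leq4n\sqrt d\,\|z\|_\infty\qquad\mbox{for all }z\in\R^n.
$$
\end{lemma}

\begin{proof}
By convexity, it is enough to bound $S=\langle w,(A-\E A)z\rangle$ for the fewer than $4^n$ pairs of
$\pm1$ vectors $w,z$. Each $S$ is a sum of at most $n^2$ independent centered variables, bounded by one
and of variance at most $p$. Since $e^a\leq1+a+a^2$ for $|a|\leq1$, we get
$\E e^{S/\sqrt d}\leq e^{n^2p/d}=e^n$. Thus $\Prob\{S>4n\sqrt d\}\leq e^{-3n}$, and the union bound
applies.
\end{proof}

\subsection{Anti-concentration}

We need Esseen's inequality \cite{Esseen} and its converse.

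\begin{lemma}\label{l: esseen}
Let $\nu$ be a finite positive measure on $\R$, and let
$\widehat\nu(\theta)=\int e^{2\pi\ii\theta a}\,d\nu(a)$. Let $\tau>0$ and $\Theta=1/(2\tau)$. Then
$$
\nu([-\tau,\tau])\leq5\tau\int_{-\Theta}^{\Theta}|\widehat\nu(\theta)|\,d\theta .
$$
If moreover $\widehat\nu\geq0$, then
$\tau\int_{-\Theta}^{\Theta}\widehat\nu(\theta)\,d\theta\leq3\nu([-\tau,\tau])$.
\end{lemma}

\begin{proof}
The functions $T(a)=\max(1-|a|,0)$ and $K(a)=\big(\frac{\sin\pi a}{\pi a}\big)^2$ are Fourier transforms
of each other, and $K\geq4/\pi^2$ on $[-1/2,1/2]$. The two claims follow, respectively, from
$$
\int K\Big(\frac a{2\tau}\Big)\,d\nu(a)=2\tau\int T(2\tau\theta)\,\widehat\nu(\theta)\,d\theta,
\qquad
\int T\Big(\frac a\tau\Big)\,d\nu(a)=\tau\int K(\tau\theta)\,\widehat\nu(\theta)\,d\theta.\qedhere
$$
\end{proof}

Finally, if $|a|\geq1$, $b>0$, and $I$ is an interval of length one, then periodicity gives
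\begin{equation}\label{eq: gauss}
\int_Ie^{-b\tn{au}^2}\,du\leq\frac{\lceil|a|\rceil}{|a|}\int_{-1/2}^{1/2}e^{-bu^2}\,du
\leq\frac4{\sqrt b}.
\end{equation}

\section{Unstructured vectors}\label{s: unstructured}

In this section we prove Theorem~\ref{th: normal}. Let $\Sigma$ be the set of numbers $2^{-j}$,
$j\geq0$, which lie in $[e^{-2d},1]$. Note that $|\Sigma|\leq3d$.

\subsection{No structured normal vectors}

We first deduce the theorem from a covering estimate, whose proof occupies the next two subsections.

\begin{prop}\label{p: cover}
For every $s\in\Sigma$, the set $\{v\in\V:\rho(v,s)>Ls\}$ meets at most $d^{-n/5}s^{-n}$ of the
$s$-cells.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th: normal}]
For $s\in\Sigma$, let $\V_s$ consist of those $v\in\V$ for which $s$ is the largest element of $\Sigma$
with $\rho(v,s)>Ls$. Rounding $u$ up to the power of two in $(u,2u]$, and using $\rho\leq1$ if that
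power exceeds one, we obtain
\begin{equation}\label{eq: threshold}
\rho(v,u)\leq2Lu\qquad\mbox{for all }v\in\V_s\mbox{ and }u\geq s.
\end{equation}
Likewise, a vector of $\V$ which lies in none of the sets $\V_s$ satisfies $\rho(v,u)\leq2Lu$ for all
$u\geq e^{-2d}$, and therefore satisfies the conclusion of the theorem. It remains to show that
$\ker A$ is unlikely to meet any $\V_s$.

Let $\Event$ be the event that fewer than $100$ rows of $A$ are not typical and that the inequality of
Lemma~\ref{l: norm} holds. By \eqref{eq: typical}, $\Prob(\Event^c)\leq e^{-2d}+e^{-n}$.

Fix $s\in\Sigma$. Cut each $s$-cell into $n$ slices, on each of which the sum of coordinates varies by
at most $s$. Choose a point of $\V_s$ in every slice that contains one, and call the resulting set
$\Net$. By Proposition~\ref{p: cover}, $|\Net|\leq nd^{-n/5}s^{-n}$. Suppose that $\Event$ holds and
that $Av=0$ for some $v\in\V_s$. If $y\in\Net$ lies in the same slice as $v$, then
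\begin{equation}\label{eq: approx}
\|Ay\|_1\leq\|(A-\E A)(y-v)\|_1+np\,\Big|\sum_i(y_i-v_i)\Big|\leq5ns\sqrt d.
\end{equation}

Now fix $y\in\Net$. For $z\in\{0,1\}^n$, put $w(z)=\exp\big(-|\langle z,y\rangle|/(s\sqrt d)\big)$ if $z$
is typical, and $w(z)=s$ otherwise. By \eqref{eq: threshold},
$$
\E\,w(X)\leq s+\int_0^\infty e^{-u}\rho(y,us)\,du\leq s+2Ls\int_0^\infty e^{-u}\max(1,u)\,du\leq3Ls.
$$
If $\Event$ holds and $\|Ay\|_1\leq5ns\sqrt d$, then $\prod_iw(\row_i(A))\geq e^{-5n}s^{99}$. By Markov's
inequality and independence of the rows, this has probability at most $e^{5n}s^{-99}(3Ls)^{n-1}$.
Summing over $\Net$ and using \eqref{eq: approx} and $s^{-100}\leq e^{200d}\leq e^n$, we get
$$
\Prob\big(\Event\cap\{\V_s\cap\ker A\neq\emptyset\}\big)\leq n\,s^{-100}\big(3Le^5d^{-1/5}\big)^n
\leq e^{-n}.
$$
The total probability of failure is at most $e^{-2d}+(3d+1)e^{-n}\leq2e^{-2d}$.
\end{proof}

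\subsection{Large concentration implies structure}

For the rest of the section, fix $s\in\Sigma$ and put $\tau=s\sqrt d$ and $\Theta=1/(2\tau)$. Let $Y$
be an independent copy of $X$. For $y\in\R^n$ and $a,u>0$, define
\begin{align*}
D_y(\theta)&:=\sum_{i=1}^n\tn{\theta y_i}^2,\qquad
R(y,a):=\big\{\theta:\;1\leq\theta\leq\Theta,\;D_y(\theta)\leq an/\sqrt d\,\big\},\\
\kappa_\ell(y,u)&:=\Prob\big\{X^{(\ell)},Y^{(\ell)}\mbox{ are admissible and }
|\langle X^{(\ell)}-Y^{(\ell)},y\rangle|\leq u\big\}.
\end{align*}
We call $y$ {\it structured} if
$$
|R(y,3)|>1/\sqrt d\qquad\mbox{or}\qquad\max_{\ell\leq3}\kappa_\ell(y,3ds)>se^{\sqrt d}.
$$

\begin{lemma}\label{l: inverse}
If $v\in\V$ and $\rho(v,s)>Ls$, then every $y$ with $\|y-v\|_\infty\leq s$ is structured.
\end{lemma}

\begin{proof}
Suppose that $v\in\V$, that $\|y-v\|_\infty\leq s$, and that $y$ is not structured. We show that
$\rho(v,s)\leq Ls$. For $|\theta|\leq\Theta$ we have $D_y(\theta)\leq2D_v(\theta)+n/(2d)$, so
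$R(v,1)\subset R(y,3)$. An admissible vector has at most $d$ ones and $\tau+2ds\leq3ds$, so
$\kappa_\ell(v,\tau)\leq\kappa_\ell(y,3ds)$. Hence
\begin{equation}\label{eq: unstr}
|R(v,1)|\leq1/\sqrt d\qquad\mbox{and}\qquad\kappa_\ell(v,\tau)\leq se^{\sqrt d},\quad\ell\leq3.
\end{equation}

Define
$$
\psi_\ell(\theta):=\E\Big[{\bf 1}_{\{X^{(\ell)}\text{ is admissible}\}}\,
e^{2\pi\ii\theta\langle X^{(\ell)},v\rangle}\Big].
$$
The law of $\langle X,v\rangle$, restricted to the event that $X$ is typical, has Fourier transform
$\psi_1\psi_2\psi_3$. The law of $\langle X^{(\ell)}-Y^{(\ell)},v\rangle$, restricted to the event that
both vectors are admissible, has Fourier transform $|\psi_\ell|^2$. Thus Lemma~\ref{l: esseen} and
\eqref{eq: unstr} give
\begin{equation}\label{eq: fourier}
\rho(v,s)\leq5s\sqrt d\int_{-\Theta}^{\Theta}|\psi_1\psi_2\psi_3|\,d\theta
\qquad\mbox{and}\qquad
\int_{-\Theta}^{\Theta}|\psi_\ell|^2\,d\theta\leq\frac{3e^{\sqrt d}}{\sqrt d}.
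\end{equation}
For real $a$ we have $|1-p+pe^{2\pi\ii a}|^2=1-4p(1-p)\sin^2\pi a\leq\exp(-12p\tn{a}^2)$. For each
$\theta$, one of the blocks carries at least a third of the sum $D_v(\theta)$. Removing the indicator
changes $\psi_\ell$ by at most $e^{-d/30}$, and therefore
$$
\mu(\theta):=\min_{\ell\leq3}|\psi_\ell(\theta)|\leq e^{-2pD_v(\theta)}+e^{-d/30}.
$$
The product $|\psi_1\psi_2\psi_3|$ is bounded both by $\mu$ and by $\mu\sum_\ell|\psi_\ell|^2$. We split
its integral into three parts.

\smallskip
\noindent{\it Frequencies $|\theta|\leq1$.} Choose a set $I$ of $m$ indices with $|v_i|\geq1$. By
convexity of the exponential, \eqref{eq: gauss}, and $2pm\geq d/1000$,
$$
\int_{-1}^1\mu\,d\theta\leq\frac1m\sum_{i\in I}\int_{-1}^1e^{-2pm\tn{\theta v_i}^2}\,d\theta+2e^{-d/30}
\leq\frac8{\sqrt{2pm}}+2e^{-d/30}\leq\frac{254}{\sqrt d}.
$$

\noindent{\it Frequencies with $|\theta|\in R(v,1)$.} By \eqref{eq: unstr}, these contribute at most
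$2/\sqrt d$.

\smallskip
\noindent{\it The remaining frequencies in $[-\Theta,\Theta]$.} Here $D_v(\theta)>n/\sqrt d$, so
$\mu(\theta)\leq2e^{-2\sqrt d}$. By the second inequality in \eqref{eq: fourier}, their contribution is
at most $18e^{-\sqrt d}/\sqrt d\leq1/\sqrt d$.

\smallskip
Altogether, $\rho(v,s)\leq5\cdot257\,s\leq Ls$.
\end{proof}

\subsection{The volume of structured vectors}

\begin{lemma}\label{l: volume}
The structured vectors in any $1$-cell have measure at most $(100\,d^{-1/4})^n$.
\end{lemma}

\begin{proof}
Let $y$ be uniformly distributed in the cell. For fixed $\theta\geq1$, Markov's inequality and
\eqref{eq: gauss} give
$$
\Prob_y\big\{D_y(\theta)\leq3n/\sqrt d\,\big\}\leq e^{3n}\prod_{i=1}^n\E_y\,e^{-\sqrt d\,\tn{\theta y_i}^2}
\leq(81\,d^{-1/4})^n.
$$
Integrating over $\theta$, and using $\Theta\sqrt d\leq1/s\leq e^{2d}$, we obtain
\begin{equation}\label{eq: resonance}
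\Prob_y\big\{|R(y,3)|>1/\sqrt d\,\big\}\leq\sqrt d\;\E_y|R(y,3)|\leq e^{2d}(81\,d^{-1/4})^n
\leq(90\,d^{-1/4})^n.
\end{equation}

Next fix $\ell\leq3$ and put $u=3ds$. Take $q$ independent copies $(X_j,Y_j)$ of the pair
$(X^{(\ell)},Y^{(\ell)})$, independent of $y$. Let $H_j=X_j-Y_j$, let $\chi_j$ be the indicator of the
event that $X_j$ and $Y_j$ are both admissible, and let $r_j$ be the dimension of the span of
$H_1,\dots,H_j$, with $r_0=0$.

The inner products of $y$ with $r$ linearly independent integer vectors are jointly uniform modulo one,
since all non-trivial Fourier coefficients of their distribution on $\R^r/\Z^r$ vanish. Exchanging the
order of averaging, we get
$$
\E_y\,\kappa_\ell(y,u)^q
=\E\Big[\chi_1\cdots\chi_q\;\Prob_y\big\{|\langle H_j,y\rangle|\leq u\mbox{ for all }j\leq q\big\}\Big]
\leq\E\prod_{j=1}^q\chi_j\,(2u)^{r_j-r_{j-1}}.
$$
The $j$-th factor is at most $2u$ unless $X_j$ is admissible and lies in
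$Y_j+{\rm span}(H_1,\dots,H_{j-1})$, in which case it is at most one. By Lemma~\ref{l: odlyzko}, its
conditional expectation given the earlier pairs is at most $2u+e^{-2d}\leq7ds$. Hence
$\E_y\,\kappa_\ell(y,u)^q\leq(7ds)^q$. Since $q\geq e^{-31}n$ and $d$ is large,
$$
\Prob_y\big\{\kappa_\ell(y,3ds)>se^{\sqrt d}\big\}\leq\big(7d\,e^{-\sqrt d}\big)^q\leq d^{-n}.
$$
Adding these three probabilities to \eqref{eq: resonance} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: cover}]
An $s$-cell which meets the set in question has volume $s^n$, lies in a $1$-cell meeting $\V$, and
consists of structured vectors by Lemma~\ref{l: inverse}. By Lemmas~\ref{l: cubes} and~\ref{l: volume},
the number of such cells is at most
$$
16^n(48d)^{n/500}\,(100\,d^{-1/4})^n\,s^{-n}\leq d^{-n/5}s^{-n}.\qedhere
$$
\end{proof}

\section{Complement of gradual vectors}\label{s: steep}

In this section we prove Theorem~\ref{th: steep}. We use Helly's theorem
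\cite[Theorem~1.3.2]{Matousek}: {\it if a finite family of at least $N+1$ convex sets in $\R^N$ has
empty intersection, then some $N+1$ of its members have empty intersection.}

\begin{lemma}\label{l: sparse}
Let $2\leq k\leq m$. With probability at least $1-ne^{-1.5d}$, every vector $y$ with at most $2k$
non-zero coordinates satisfies $y_k^*\leq3\|My\|_\infty$.
\end{lemma}

\begin{proof}
We start with a fixed vector $y$ such that $y_k^*\geq1$. Write $X_j=\zeta_j\beta_j$, where $\zeta_j$ is
Bernoulli($2p$), $\beta_j$ is Bernoulli($1/2$), and all these variables are independent. If $\zeta_j=1$
for some $j$ with $|y_j|\geq1$, then at most one of the two values of $\beta_j$ gives
$|\langle X,y\rangle|\leq1/3$. Since $(1-2p)^k\leq1/(1+2pk)$, it follows that
\begin{equation}\label{eq: one row}
\Prob\big\{|\langle X,y\rangle|\leq1/3\big\}\leq\frac{1+(1-2p)^k}2\leq\exp\Big(-\frac{pk}{1+2pk}\Big).
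\end{equation}

For a set $S\subset[n]$ of size $2k$ and a vector $\sigma\in\{-1,0,1\}^S$ with exactly $k$ non-zero
entries, consider the polyhedron
$$
P=\big\{y\in\R^S:\;\sigma_jy_j\geq1\mbox{ whenever }\sigma_j\neq0\big\}\subset\R^n.
$$
If the conclusion of the lemma fails, then after rescaling some such $P$ contains a vector $y$ with
$\|My\|_\infty\leq1/3$. Fix $P$. For $I\subset[n]$, put
$$
P_I=\big\{y\in P:\;|\langle\row_i(M),y\rangle|\leq1/3\mbox{ for all }i\in I\big\}.
$$
When this closed convex set is not empty, let $y_I$ be its unique point of smallest Euclidean norm.

Suppose that $P_{[n]}\neq\emptyset$. The $n$ convex sets $\{y\in P_{\{i\}}:\|y\|<\|y_{[n]}\|\}$ in $\R^S$
have empty intersection. By Helly's theorem, so do those indexed by some set $I$ of size $2k+1$. Thus
$\|y_I\|\geq\|y_{[n]}\|$. As $y_{[n]}\in P_I$, uniqueness gives $y_I=y_{[n]}$. In particular,
$|\langle\row_i(M),y_I\rangle|\leq1/3$ for every $i\notin I$.

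For fixed $P$ and $I$, the vector $y_I$ depends only on the rows indexed by $I$. We may therefore
condition on these rows and apply \eqref{eq: one row} to each of the other $n-2k-1\geq0.99n$ rows. The
number of pairs $(P,I)$ is at most $\binom n{2k}3^{2k}\binom n{2k+1}\leq n(3n/k)^{4k}$. So the lemma fails
with probability at most
$$
n\exp\big(4k\ln(3n/k)-0.99f\big),\qquad\mbox{where }f:=\frac{dk}{1+2pk}.
$$
We have $f\geq1.9d$ because $k\geq2$, and also $f\geq\min(dk,n)/3$. Hence
$$
0.99f=0.8f+0.19f\geq1.5d+\min(dk,n)/20.
$$
Finally, $4k\ln(3n/k)$ is at most $dk/20$ because $d\geq80\ln(3n)$, and at most $n/20$ because
$k\leq n/1000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: steep}]
Assume that $M$ has no zero column, that each row has at most $8d$ ones, and that the conclusion of
Lemma~\ref{l: sparse} holds for all $2\leq k\leq m$. This fails with probability at most
$$
n(1-p)^n+ne^{-8d}+n^2e^{-1.5d}\leq n(1-p)^n+e^{-1.4d}.
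$$

Let $x\in\R^n$ and $1\leq k\leq m$. Define $y$ by keeping the $2k-1$ coordinates of $x$ which are largest
in absolute value and setting the others to zero. Then $x_k^*=y_k^*\leq3\|My\|_\infty$. For $k\geq2$ this
is Lemma~\ref{l: sparse}, and for $k=1$ it holds because $M$ has no zero column. Since
$\|M(x-y)\|_\infty\leq8d\,x_{2k}^*$, we obtain
\begin{equation}\label{eq: step}
x_k^*\leq3\|Mx\|_\infty+24d\,x_{2k}^*.
\end{equation}

Now let $\|x\|=1$ and $\|Mx\|\leq1/\Gamma$. As $x_1^*\geq1/\sqrt n$, we have
$6\|Mx\|_\infty\leq\lambda^{-J}x_1^*$. Suppose that $k=2^j<m$ satisfies $x_k^*\geq\lambda^{-j}x_1^*$, which
is true for $j=0$. Then $3\|Mx\|_\infty\leq x_k^*/2$, and \eqref{eq: step} gives
$x_k^*\leq\lambda x_{2k}^*$. In particular, $x_{2k}^*\geq\lambda^{-j-1}x_1^*$. By induction, $x$ is gradual.
\end{proof}

\section{Proof of the main theorem}\label{s: main}

It remains to apply the invertibility via distance argument of \cite{RV}. As in \cite{LT}, the estimate
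for non-gradual vectors is used once for $M$ and once for $M^\top$.

\begin{proof}[Proof of Theorem~\ref{th: main}]
The first assertion follows from \eqref{eq: lower} and the case $t=0$ of the second. To prove the second,
we may assume that $t\leq1$. Put $\eps=t\,d^{-3\ln n}$. Since $2/\ln2<2.9$ and $d$ is large,
$$
8000L\,\Gamma^2\leq8000L\cdot36n\,(48d)^{2.9\ln n}\leq d^{3\ln n}.
$$
Hence $8000L\,\eps\Gamma^2\leq t$, and in particular $\eps\leq\eps\Gamma\leq1/\Gamma$.

Let $\Event$ be the event that the conclusion of Theorem~\ref{th: steep} holds for both $M$ and $M^\top$,
and that fewer than $100$ columns of $M$ are not typical. By that theorem and \eqref{eq: typical},
\begin{equation}\label{eq: good}
\Prob(\Event^c)\leq2n(1-p)^n+2e^{-1.4d}+e^{-2d}.
\end{equation}
For each $i\leq n$, choose a unit vector $u_i$ orthogonal to all columns $\col_j$ of $M$ with $j\neq i$,
as a function of those columns only. Consider the event
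$$
\mathcal F_i:=\big\{u_i\mbox{ is gradual, $\col_i$ is typical, and }
|\langle u_i,\col_i\rangle|\leq\eps\Gamma^2\,(u_i)_m^*\big\}.
$$
Apply Theorem~\ref{th: normal} to the matrix with rows $\col_j$, $j\neq i$. If $u_i$ is gradual, then
$u_i/(u_i)_m^*$ belongs to $\V$ and to the kernel of this matrix, while $\col_i$ is an independent copy of
$X$. Therefore
\begin{equation}\label{eq: Fi}
\Prob(\mathcal F_i)\leq2e^{-2d}+2L\big(\eps\Gamma^2+e^{-2d}\big).
\end{equation}

Suppose that $\Event$ holds and that $\|Mx\|\leq\eps$ for some unit vector $x$. Then $x$ is gradual, so
$|x_i|\geq1/\Gamma$ for at least $m$ indices $i$. For each of them,
$$
\|M^\top u_i\|=|\langle u_i,\col_i\rangle|=\frac{|\langle u_i,Mx\rangle|}{|x_i|}\leq\eps\Gamma\leq1/\Gamma.
$$
Thus $u_i$ is gradual, which gives $\Gamma(u_i)_m^*\geq1$, and so $\mathcal F_i$ occurs provided that
$\col_i$ is typical. Consequently, at least $m-100\geq n/4000$ of the events $\mathcal F_i$ occur. By
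Markov's inequality and \eqref{eq: Fi},
$$
\Prob\big(\Event\cap\{s_{\min}(M)\leq\eps\}\big)\leq\frac{4000}n\sum_{i=1}^n\Prob(\mathcal F_i)
\leq t+8000(L+1)e^{-2d}.
$$
Adding \eqref{eq: good}, we obtain $\Prob\{s_{\min}(M)\leq\eps\}\leq t+2n(1-p)^n+e^{-4d/3}$.
\end{proof}

\section{Open questions}\label{s: open}

The lower bound on $p$ enters through the union bounds in \eqref{eq: typical} and Lemma~\ref{l: sparse},
and the upper bound mainly through Lemma~\ref{l: odlyzko}. The results of \cite{Huang,JSS} show that
neither restriction is needed for the asymptotic formula, but their proofs are long.

\begin{Problem}
For fixed $\delta>0$, find a comparably short proof of the formula $(2+o_n(1))n(1-p)^n$ in the whole
range $(1+\delta)\ln n/n\leq p\leq1/2-\delta$.
\end{Problem}

The scale $(pn)^{-3\ln n}$ comes from the factor $48d$ lost at each use of \eqref{eq: step}.
Theorem~\ref{th: normal} itself loses only a constant.

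\begin{Problem}
Can the argument of Section~\ref{s: steep} be refined, still without nets, to give a polynomial scale for
$s_{\min}$ throughout the range \eqref{A}, as obtained in \cite{Huang}?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{BR1} A. Basak and M. Rudelson, Invertibility of sparse non-Hermitian matrices,
Adv. Math. 310 (2017), 426--483.

\bibitem{BR2} A. Basak and M. Rudelson, Sharp transition of the invertibility of the adjacency matrices of
sparse random graphs, Probab. Theory Related Fields 180 (2021), 233--308.

\bibitem{BVW} J. Bourgain, V. H. Vu and P. M. Wood, On the singularity probability of discrete random
matrices, J. Funct. Anal. 258 (2010), 559--603.

\bibitem{CC} G. Calafiore and M. C. Campi, Uncertain convex programs: randomized solutions and confidence
levels, Math. Program. 102 (2005), 25--46.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, The singularity probability of a
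random symmetric matrix is exponentially small, J. Amer. Math. Soc. 38 (2025), 179--224.

\bibitem{Esseen} C. G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function,
Z. Wahrsch. Verw. Gebiete 5 (1966), 210--216.

\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, Singularity of sparse random matrices: simple proofs,
Combin. Probab. Comput. 31 (2022), 21--28.

\bibitem{Gong} S. Gong, The Spielman--Teng bound with the optimal exponential rate, arXiv:2612.05941.

\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and
probability, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete random matrices,
arXiv:2609.39463.

\bibitem{Huang} H. Huang, Rank of sparse Bernoulli matrices, arXiv:2009.13726.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, Singularity of discrete random matrices,
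Geom. Funct. Anal. 31 (2021), 1160--1218.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is
singular, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem{Komlos} J. Koml\'os, On the determinant of $(0,1)$ matrices, Studia Sci. Math. Hungar. 2 (1967),
7--21.

\bibitem{LT} A. E. Litvak and K. E. Tikhomirov, Singularity of sparse Bernoulli matrices,
Duke Math. J. 171 (2022), 1135--1233; arXiv:2004.03131.

\bibitem{Matousek} J. Matou\v sek, Lectures on Discrete Geometry, Graduate Texts in Mathematics 212,
Springer, New York, 2002.

\bibitem{O} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors,
J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random
matrices, Adv. Math. 218 (2008), 600--633.

\bibitem{TV} T. Tao and V. Vu, On the singularity probability of random Bernoulli matrices,
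J. Amer. Math. Soc. 20 (2007), 603--628.

\bibitem{T} K. Tikhomirov, Singularity of random Bernoulli matrices, Ann. of Math. (2) 191 (2020),
593--634.

\end{thebibliography}

\end{document}
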